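# Exact Large-N Free Energy of a Quantum Heisenberg Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of the infinite-range SU(N) Heisenberg spin glass with $NS$ Schwinger bosons per site is determined rigorously as $N\to\infty$, without replicas or a symmetry ansatz. It grows as $N^{3/2}$ per site. The accepted isotropic solution, which is of order $N$, is therefore not the equilibrium state for any $S>0$ at any fixed temperature. A first-order transition to a magnetized condensate occurs at a temperature of order $J\sqrt N\,S/\ln(1+1/S)$. Suppressing the magnetization does not restore the isotropic solution: the energy is then of order $N\sqrt{\ln N}$.

Random Heisenberg magnets are a basic setting for the competition between glassy freezing and quantum fluctuations. The infinite-range model of Bray and Moore [1] has been approached in two ways. For SU(2) spins, its replica equations have been solved numerically [2]. Analytical work has mostly used the SU(N) extension of Sachdev and Ye [3]. For bosonic representations, Georges, Parcollet and Sachdev (GPS) [4] obtained a large-$N$ solution with one-step replica symmetry breaking below a temperature of order $JS^2$. Later work corrected its specific heat [5], and it remains the standard bosonic theory [6,7].

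These large-$N$ treatments assume that the site-averaged spin correlations are isotropic in flavor space (see Eq. (2.8) of Ref. [6]). The corresponding assumption can fail in classical Potts glasses [8,9], as Mourrat proved by restricting the spins to two colors [10]. To our knowledge, the quantum problem has not been solved without it. We do so in this Letter, to leading order in $N$.

The Hamiltonian on $L$ sites is that of GPS,
$$H=\frac1{\sqrt{LN}}\sum_{i<j}J_{ij}\,S_i\cdot S_j,\qquad S_i\cdot S_j=\sum_{\alpha\beta}S_i^{\alpha\beta}S_j^{\beta\alpha}.\tag{1}$$
The $J_{ij}$ are independent centered Gaussians of variance $J^2$, and $\mathbb E$ denotes their average. The spins are $S_i^{\alpha\beta}=E_i^{\alpha\beta}-S\delta_{\alpha\beta}$, with $E_i^{\alpha\beta}=b^\dagger_{i\alpha}b_{i\beta}$ and exactly $n=NS$ bosons per site. We fix $S>0$ and let $N$ run through values for which $n$ is an integer. With $F$ the free energy, put
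$$T=\theta J\sqrt N,\qquad \varphi_{L,N}(\theta)=-\frac{\mathbb EF}{JLN^{3/2}},\qquad \mathcal M=\frac{\mathbb E\langle S_{\rm tot}\cdot S_{\rm tot}\rangle}{L^2N^2}.$$
Let $g_{ij}=g_{ji}=-J_{ij}/(J\sqrt L)$, $g_{ii}=0$, and $s(t)=(1+t)\ln(1+t)-t\ln t$. For $L\times L$ matrices define
$$W(A,B)=\frac1{2L}\mathrm{Re}\sum_{ij}g_{ij}A_{ij}\overline{B_{ij}},\qquad W(A)=W(A,A),\qquad \sigma(A)=\frac1L\mathrm{Tr}\,s(A).$$
Call $\rho$ admissible if $\rho\succeq0$ and all $\rho_{ii}=S$. We prove three results.

**(i) Free energy.** For every $\theta\ge0$, $\varphi_{L,N}(\theta)$ converges as $L,N\to\infty$ at arbitrary relative rates. The limit is
$$\varphi(\theta)=\lim_{L\to\infty}\varphi_L(\theta),\qquad \varphi_L(\theta)=\mathbb E\max_{\rho\ \rm admissible}[W(\rho)+\theta\sigma(\rho)].\tag{2}$$
For $\theta>0$ it separates into a classical condensate and a gas of free magnons:
$$\varphi(\theta)=\sup_\mu\,[\mathcal E(\mu)+\Phi(\mu)].\tag{3}$$
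Here $\mu$ is a probability measure with rational weights $p_a>0$ on finitely many points $\xi_a\in\mathbb C^k$, where $k$ is arbitrary and $d_a=S-|\xi_a|^2>0$. A configuration $x$ has type $\mu$ if $x_i=\xi_a$ on $Lp_a$ sites. With $C_{ij}=x_i^\dagger x_j$, the condensate term is $\mathcal E(\mu)=\lim_L\mathbb E\max_xW(C)$, the maximum being over that type. The magnon term is
$$\Phi(\mu)=\inf_\lambda\Big[\sum_ap_ad_a\lambda_a+\int\psi\,d\nu_\lambda\Big],\qquad \psi(\omega)=-\theta\ln(1-e^{-\omega/\theta}).\tag{4}$$
The density of states $\nu_\lambda$ has Stieltjes transform $\sum_ap_aG_a(z)$, where
$$G_a(z)^{-1}=z-\lambda_a-\sum_bp_b|\xi_a^\dagger\xi_b|^2G_b(z),\tag{5}$$
and the infimum is over $\lambda$ with $\mathrm{supp}\,\nu_\lambda\subset(0,\infty)$.

**(ii) Phase diagram.** We have $S^2/2\le\varphi(0)\le S^2$. With $\ell=\ln(1+1/S)$, there is a critical value $\theta_c$ satisfying
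$$\frac S{6\ell}\le\theta_c\le\frac{2S}\ell,\qquad \theta_c\sim\frac{2S}{\ln(1/S)}\quad(S\to0).\tag{6}$$
For $\theta>\theta_c$, $\varphi=\theta s(S)$ and $\mathcal M\to0$. There are $D_0,\mathcal M_0>0$, depending only on $S$, such that for all $\theta<\theta_c$
$$\varphi(\theta)\ge\theta s(S)+D_0(\theta_c-\theta),\qquad\liminf\mathcal M\ge\mathcal M_0.\tag{7}$$
Thus the entropy and the magnetization both jump at $\theta_c$.

**(iii) Antiferromagnetic bias.** Add $(J_0/L)\,S_{\rm tot}\cdot S_{\rm tot}$ to $H$, and let $e_0$ be any limit point, as $L\to\infty$, of the mean ground-state energy per site. Then
$$-J(1+S)^2N\sqrt{6\ln N}\ \le\ e_0\ \le\ -\tfrac23\,a_NJS^2N,\qquad a_N\sim\sqrt{2\ln N}.\tag{8}$$
The upper bound holds for every $J_0\ge0$, and the lower bound for $J_0\ge2JN^{3/2}$.

The entropy per site is at most $Ns(S)$. At any fixed $T$, the free energy per site of (1) is therefore asymptotic to $-\varphi(0)JN^{3/2}$, whereas the isotropic solution gives a value of order $N$. The functional in (2) is the Schwinger-boson mean-field functional of Arovas and Auerbach [11]. Its exactness at fixed $L$ is expected. The difficulty is to establish it for $L\gg N$, with $L^2$ frustrated bonds.

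We begin with three estimates. Below, $c$ denotes constants depending only on $S$ and $\theta$. The norms $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms, $\circ$ is the entrywise product, and Av averages over auxiliary randomness at fixed $g$. Recall that $\|g\|\to2$, with convergence of all moments.

First, vectors in any Hilbert space obey
$$\Big|\sum_{ij}g_{ij}\langle a_i,a_j'\rangle\Big|\le\|g\|\Big(\sum_i|a_i|^2\Big)^{1/2}\Big(\sum_j|a_j'|^2\Big)^{1/2}.\tag{9}$$
If $A,B$ are the Gram matrices of $u_i,v_i$, the choice $a_i=a_i'=u_i\otimes\bar v_i$ gives $|W(A,B)|\le\|g\|\sum_iA_{ii}B_{ii}/2L$. Equation (9) also applies to spin operators in a given state, with inner product $\sum_{\alpha\beta}\langle (a^{\alpha\beta})^\dagger a'^{\alpha\beta}\rangle$.

Second, $\sigma$ is concave and increasing, and $|\sigma(A)-\sigma(B)|\le s(\|A-B\|_1/L)$. The last bound follows from $|s(t)-s(t')|\le s(|t-t'|)$, Lidskii's inequality and Jensen's inequality. It lets us *repair* a matrix $R\succeq0$ with $L^{-1}\sum_i(R_{ii}-S)_+^2=\delta^2$: shorten its overlong Gram vectors to length $\sqrt S$, then raise the remaining diagonal entries to $S$. This changes $W$ by at most $c\|g\|(\delta+\delta^2)$ and lowers $\sigma$ by at most $s(c\delta+c\delta^2)$. Other fixed positive target diagonals work in the same way. The same bounds show that adding a bounded number of sites changes $\varphi_L$ by $o(1)$, so we may take $L$ divisible by any fixed integer.

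The third estimate is the main one. There is a random variable $\kappa(g)$, with moments bounded uniformly in $L$, such that
$$|W(R)|\le\kappa\,r^{3/2}\big(\|R\|_2/L\big)^{1/2}\quad\text{for all }R\succeq0\text{ with }R_{ii}\le r.\tag{10}$$
The matrix $R$ may depend on $g$ and have any rank.

To prove (10), take $r=1$ and use Maurey's sampling method. By Grothendieck's inequality [12], half of any matrix of inner products of real vectors of length at most one is a convex combination of rank-one sign matrices. Applied to $\mathrm{Re}\,R$ and $\mathrm{Im}\,R$, this gives random $v\in\{\pm1,\pm i\}^L$ and $w\in\{\pm1\}^L$ with $\mathrm{Av}\,vw^T=R/4$. Let $A,B$ be independent averages of $q$ independent copies of $vw^T$. With $\epsilon=\|R\|_2/L\le1$,
$$W(R)=16\,\mathrm{Av}\,W(A,B),\qquad \mathrm{Av}\|A\circ B\|_2^2\le\sum_{ij}\big(|R_{ij}|^2+q^{-1}\big)^2\le2L^2(\epsilon^2+q^{-2}).$$
The pair $(A,B)$ lies in a set of at most $64^{qL}$ elements that does not depend on $R$. For each element, $W(A,B)$ is Gaussian with variance at most $\|A\circ B\|_2^2/2L^3$. For $t\ge3$, a union bound therefore gives
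$$|W(A,B)|\le t\sqrt q\,\|A\circ B\|_2/L$$
for all $q,A,B$, outside an event of probability $2\sum_q(64e^{-t^2})^{qL}$. Taking $q=\lceil1/\epsilon\rceil$ yields $|W(R)|\le46\,t\sqrt\epsilon$, which proves (10).

We now reduce the quantum problem to $\varphi_L$. Dropping a scalar of zero disorder mean, the Gibbs principle reads
$$\varphi_{L,N}=\mathbb E\max_\Gamma\Big[\langle\hat W\rangle_\Gamma+\frac{\theta\,\mathcal S(\Gamma)}{LN}\Big],\qquad \hat W=\frac1{2LN^2}\sum_{ij}g_{ij}E_i\cdot E_j,$$
where $\mathcal S$ is the von Neumann entropy.

For a lower bound, fix an admissible $\rho$ and put $\eta=N^{-1/4}$. Place flavors $1,\dots,N-1$ in independent gauge-invariant Gaussian states with $\langle b_i^\dagger b_j\rangle=(1-\eta)\rho_{ij}$. The entropy is $LN[\sigma(\rho)+o(1)]$, and Wick's theorem gives, for $i\ne j$,
$$\langle E_i\cdot E_j\rangle=(1-\eta)^2\big[(N-1)^2|\rho_{ij}|^2+(N-1)S^2\big].$$
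The local number $n_i'$ is a sum of independent geometric variables. By Chebyshev's inequality it exceeds $n$ with probability $O(N^{-1/2})$.

We impose the constraint by an isometry on each site. If $n_i'\le n$, add $n-n_i'$ bosons of flavor $N$. Otherwise, move the contents of the site to an initially empty register and put $n$ bosons in flavor $N$. Each register holds $o(N)$ bosons on average, so discarding the registers costs entropy $o(LN)$.

For $\alpha,\beta<N$, the isometry replaces $E_i^{\alpha\beta}$ by $E_i^{\alpha\beta}\mathbf 1(n_i'\le n)$, a change of squared norm $o(N^2)$ in the sense of (9). The components with an index $N$ have squared norm at most $(\langle E_i^{NN}\rangle+1)(3n+N)=o(N^2)$. Hence $\langle\hat W\rangle=W(\rho)+\|g\|\,o(1)$, and $\varphi_{L,N}\ge\varphi_L-o(1)$ uniformly in $L$.

For the upper bound, fix $k$. The Hamiltonian commutes with U(N). In a representation with highest weight $h_1\ge\dots\ge h_N$, where $\sum h_\alpha=Ln$, keep only the subspace generated from the highest-weight vector by the U$(N-k)$ of the last $N-k$ flavors. By Weyl's formula, this reduces the dimension by the factor
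$$\prod_{\alpha\le k}\prod_{\beta>\alpha}\frac{h_\alpha-h_\beta+\beta-\alpha}{\beta-\alpha}\le\binom{Ln+N}{N}^k\le[e(1+LS)]^{kN}=e^{o(LN)}.\tag{11}$$
It therefore suffices to consider states $\Gamma$ on the retained subspaces. There the U$(N-k)$ Casimir operator satisfies
$$\sum_{\alpha,\beta>k}E_{\rm tot}^{\alpha\beta}E_{\rm tot}^{\beta\alpha}\le(h_{k+1}+N)Ln\le L^2N^2\Big(\frac{S^2}k+\frac SL\Big).\tag{12}$$

Measure all modes in the coherent-state basis. Write the outcome at site $i$ as $z_i=\sqrt N(x_i,y_i)$, with $x_i\in\mathbb C^k$ and $y_i\in\mathbb C^{N-k}$, and let $C,Y$ be the Gram matrices of the $x_i$ and the $y_i$. Moments of $z$ are antinormally ordered expectations, so for $i\neq j$
$$\mathrm{Av}|z_i^\dagger z_j|^2=\langle E_i\cdot E_j\rangle+2n+N.\tag{13}$$
Let $\Gamma_x$ be the state of the last $N-k$ flavors when only $x$ has been measured, and put $R_{ij}=N^{-1}\sum_{\alpha>k}\langle b_{i\alpha}^\dagger b_{j\alpha}\rangle_{\Gamma_x}$. Then $\mathrm{Av}[Y|x]=R+(1-k/N)\mathbb 1$, and therefore
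$$\langle\hat W\rangle=\mathrm{Av}\big[W(C+R)+W(Y)-W(R)\big]+O(\|g\|/N).\tag{14}$$
Equation (12) and the analogue of (13) for the last $N-k$ flavors give
$$\mathrm{Av}\|R\|_2^2\le\mathrm{Av}\|Y\|_2^2\le cL^2(k^{-1}+L^{-1}+N^{-1}).$$

Measuring $j$ bosons in $k$ modes produces a squared length with the Gamma distribution of mean and variance $j+k$. Together with the constraint, this gives
$$R_{ii}\le S,\qquad \mathrm{Av}(Y_{ii}-S-1)_+^2\le\frac cN,\qquad \mathrm{Av}(C_{ii}+R_{ii}-S)^2\le\frac{k^2+k+n}{N^2}.$$
Apply (10) to $R$, and to $Y$ after shortening its vectors to length at most $\sqrt{S+1}$. The terms $W(Y)$ and $W(R)$ in (14) then contribute at most $ck^{-1/4}+o(1)$ on disorder average.

For the entropy we use a partial Wehrl inequality [13],
$$\mathcal S(\Gamma)\le\mathcal S_W+\mathrm{Av}\,\mathcal S(\Gamma_x).$$
Here $\mathcal S_W$ is the entropy of the outcome $\sqrt N x$ with respect to $\prod d^2z/\pi$. The inequality follows by applying concavity of $-t\ln t$ to the expectation of $\Gamma$ in the product of a coherent state and an eigenvector of $\Gamma_x$, then summing and integrating.

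Gaussian laws and Gaussian states maximize entropy at given second moments. Hence $\mathcal S_W\le kL[1+\ln(1+n)]=o(LN)$. Using also subadditivity over flavors and concavity, $\mathcal S(\Gamma_x)\le LN\sigma(R)\le LN\sigma(C+R)$. Repairing $C+R$ to an admissible matrix gives $\varphi_{L,N}\le\varphi_L+ck^{-1/4}+o(1)$. Since $k$ is arbitrary, $\varphi_{L,N}-\varphi_L\to0$.

We next take the thermodynamic limit. Because $0\le\varphi_L(\theta)-\varphi_L(0)\le\theta s(S)$, it is enough to treat $\theta>0$.

The limit $\mathcal E(\mu)$ exists by the argument of Guerra and Toninelli [14]. Put $P_i=x_ix_i^\dagger$ and $Q(x,x')=L^{-1}\sum_iP_i\otimes P_i'$. After adding negligible diagonal couplings of variance $2/L$, the process $LW(C)$ has covariance $L\|Q\|_2^2/2$. This is convex in $Q$, and $Q(x,x)$ is fixed by the type. Slepian's lemma then makes $\mathbb E\max_xLW(C)$ superadditive in $L$.

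For $x$ of type $\mu$ and $\epsilon>0$, define
$$M_x^\epsilon=\max\big\{2W(C,R)+\theta\sigma(R):\ R\succeq0,\ R_{ii}=S-|x_i|^2,\ \|R\|_2\le\epsilon L\big\}.$$
Its mean depends on $x$ only through $\mu$. As a function of the standard Gaussians $\sqrt Lg_{ij}$, its squared Lipschitz constant is at most $2S^2\epsilon^2/L$. If $\mu$ has at most $r$ points, Gaussian concentration over the at most $r^L$ configurations gives
$$\mathbb E\max_x|M_x^\epsilon-\mathbb EM_x^\epsilon|\le2S\epsilon\sqrt{\ln2r}.\tag{15}$$
This will control the dependence of the optimal condensate on the disorder. We claim that
$$\lim_{L\to\infty}\mathbb EM_x^\epsilon=\Phi(\mu)\qquad\text{for every }\epsilon>0.\tag{16}$$

Let $X=\Lambda-g\circ C$, where $\Lambda$ is diagonal with entry $\lambda_a$ on the sites with $x_i=\xi_a$. This Gaussian matrix has a fixed block variance profile. Its eigenvalue distribution converges to $\nu_\lambda$, and with probability tending to one all its eigenvalues lie within $o(1)$ of $\mathrm{supp}\,\nu_\lambda$ (Ref. [15], Sec. 2, in particular Theorem 2.1). Moreover,
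$$2W(C,R)+\theta\sigma(R)=L^{-1}\mathrm{Tr}[\Lambda R-XR+\theta s(R)],\qquad\psi(\omega)=\sup_{t\ge0}[\theta s(t)-\omega t].$$
Maximizing the last two terms in the trace over all $R\succeq0$ shows that $\limsup\mathbb EM_x^\epsilon\le\Phi(\mu)$.

For the converse, restrict $t$ to $[0,K]$ with $K\ge2S$. This defines $\psi_K\le\psi$ and a Lipschitz maximizer $t_K(\omega)=-\psi_K'(\omega)$. Consider
$$F_{K,L}(\lambda)=\sum_ap_ad_a\lambda_a+L^{-1}\mathbb E\,\mathrm{Tr}\,\psi_K(X).$$
By convexity, $\mathrm{Tr}\,\psi_K(X)\ge\sum_i\psi_K(X_{ii})$, so $F_{K,L}\ge\sum_ap_ad_a|\lambda_a|$ and a minimizer exists. At the minimizer put $R=t_K(X)$.

Stationarity and permutation symmetry give $\mathbb ER_{ii}=S-|x_i|^2$. A Lipschitz function of a Hermitian matrix is Lipschitz in Hilbert–Schmidt norm, so $\mathrm{Var}\,R_{ii}=O(1/L)$. Also $\|R\|_2\le K\sqrt L$. Repairing the diagonal therefore gives $\mathbb EM_x^\epsilon\ge\min F_{K,L}-o(1)$.

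As $L\to\infty$, the equi-Lipschitz functions $F_{K,L}$ converge to the bracket in (4) with $\psi_K$ in place of $\psi$, which we call $F_K$. Passing to a subsequence, we obtain $\lambda^K$ with
$$\sum_ap_ad_a|\lambda_a^K|\le F_K(\lambda^K)\le\liminf\mathbb EM_x^\epsilon.$$
Let $\lambda^*$ be a limit point of $\lambda^K$ as $K\to\infty$. Since $F_K$ is continuous and increases with $K$, monotone convergence bounds the bracket in (4) at $\lambda^*$ by the same liminf. Here $\psi=\infty$ on $(-\infty,0]$, so $\nu_{\lambda^*}$ is supported in $[0,\infty)$. Adding $\delta>0$ to every $\lambda_a^*$ gives an allowed point in (4) at a cost of at most $\delta S$. This proves (16).

To obtain the lower bound in (3), choose $x$ of type $\mu$ maximizing $W(C)$, and $R$ attaining $M_x^\epsilon$. Then $C+R$ is admissible and $\sigma(C+R)\ge\sigma(R)$. Equations (10), (15) and (16), followed by $\epsilon\to0$, give $\liminf\varphi_L\ge\mathcal E(\mu)+\Phi(\mu)$.

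For the upper bound, let an admissible $\rho$ have eigenvalues $Lr_1\ge Lr_2\ge\cdots$. Since $\sum r_j=S$, for any large $k_0$ there is a $k\in[k_0,k_0^2]$ with $kr_k\le S/\ln k_0$. Write $\rho=C+R$, where $C$ contains the $k$ largest eigenvalues and is thus the Gram matrix of vectors $x_i\in\mathbb C^k$. Then
$$\|R\|_2\le\frac{LS}{\sqrt{k\ln k_0}},\qquad \sigma(\rho)=\sigma(R)+o(1),\qquad |W(R)|\le c\kappa k_0^{-1/4}.$$
For small $\eta$, round the $x_i$, without increasing their lengths, to an $\eta$-net of the open ball that contains $0$ and has $r\le(c/\eta)^{2k}$ points. Send at most $\eta^2L$ further sites to $0$, so that all multiplicities become multiples of $L/\lceil r/\eta^2\rceil$. Then raise $R_{ii}$ to $S-|x_i|^2$. These steps change $W(C)+2W(C,R)$ by at most $c\|g\|\eta$ and do not lower $\sigma(R)$.

Only finitely many pairs $(k,\mu)$ now occur, independently of $L$. For each of them, $\max_x[W(C)+M_x^\epsilon]$ has variance $O(1/L)$. Using (15) and (16) with $\epsilon=2S/\sqrt{k\ln k_0}$, we find
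$$\limsup\varphi_L\le\sup_\mu[\mathcal E+\Phi]+c\eta+ck_0^{-1/4}+c\sqrt{\frac{\ln(c/\eta)}{\ln k_0}}.$$
Letting $k_0\to\infty$ and then $\eta\to0$ completes the proof of (i).

Turning to the phase diagram, we first locate the paramagnet. Let $D(\rho)=s(S)-\sigma(\rho)\ge0$ be the entropy deficit. The function
$$\Delta(\theta)=\varphi(\theta)-\theta s(S)=\lim_L\mathbb E\max_\rho\,[W(\rho)-\theta D(\rho)]$$
is convex and nonincreasing. It is nonnegative because $\rho=S\mathbb 1$ has $W=D=0$. Define $\theta_c=\inf\{\theta:\Delta(\theta)=0\}$.

Now split $\rho=C+R$ so that $C$ contains the eigenvalues exceeding $\sqrt L$, and let $m=\mathrm{Tr}\,C/L$. The rank of $C$ is at most $S\sqrt L$, so $\sigma(C)=o(1)$. Also $\|R\|_2^2\le SL^{3/2}$, so $W(R)=o(1)$ by (10). Put $V=C+2R$, so that $V_{ii}=2S-C_{ii}$. By (9) and concavity, uniformly in $\rho$,
$$W(\rho)=W(C,V)+o(1)\le2Sm-m^2+o(1),$$
$$D(\rho)\ge s(S)-s(S-m)-o(1)\ge\ell m-o(1).\tag{17}$$
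Hence $\varphi(0)\le S^2$ and $\theta_c\le2S/\ell$.

For the opposite bounds, take $\mu$ concentrated at $\sqrt m\in\mathbb C$ and put $d=S-m$. Then $\mathcal E=0$, and $\nu_\lambda$ is the law of $\lambda-m\omega$ with $\omega$ semicircular on $[-2,2]$. Write $[\cdot]_{\rm sc}$ for the semicircle average. For any bounded $f\ge0$ with $[f]_{\rm sc}=1$, inserting $t=d\,f(\omega)$ in the variational form of $\psi$ gives
$$\varphi(\theta)\ge md\,[\omega f]_{\rm sc}+\theta\,[s(df)]_{\rm sc}.\tag{18}$$
Taking $m=S/2$ and $f$ concentrated near $2$ gives $\varphi(0)\ge S^2/2$.

With $f$ and $m/S$ fixed as $S\to0$, the entropy deficit in (18) is $m\ln(1/S)+O(S)$. Thus $\liminf_{S\to0}\theta_c\ln(1/S)/S\ge(1-m/S)[\omega f]_{\rm sc}$, which can be made arbitrarily close to $2$.

For general $S$, take $m=S/3$ and $f=1+\omega/2$, so that the first term in (18) is $S^2/9$. Since $ts'(t)$ increases, $s(S)-s(d)\le S\ell\ln\frac32$. Next use $s(t)=1+\int_0^1\ln(t+u)\,du$, together with
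$$-[\ln(1+a\omega/2)]_{\rm sc}\le(\ln2-\tfrac12)\,a^2\qquad(0\le a\le1).$$
This holds because the left side is a positive series in $a^2$, with equality at $a=1$. Setting $a=d/(d+u)$ and integrating gives $s(d)-[s(df)]_{\rm sc}\le d/[5(1+d)]\le S\ell/5$. The total deficit is below $2S\ell/3$, and (6) follows.

We now show that the condensate appears discontinuously. The key claim is that for every $\delta>0$ there is a $D_0>0$ such that, with probability tending to one,
$$W(\rho)\le\delta m+o(1)\quad\text{for all admissible }\rho\text{ with }D(\rho)\le D_0.\tag{19}$$
Since $-s''\ge1/[S(S+1)]$ on $(0,S]$, we have $\|\rho-S\mathbb 1\|_1=2\,\mathrm{Tr}(S\mathbb 1-\rho)_+\le cL\sqrt D$. With (17), this gives
$$\tau:=\|V-2S\mathbb 1\|_1/L\le c\sqrt{D_0}+o(1).$$
Assume $m>0$, since otherwise (19) is immediate. Let $a(K)$ be the fraction of sites in $I=\{i:C_{ii}>Km\}$. Because $\int_0^\infty a(K)\,dK=1$, for any $K_0\ge3$ some $K\in[K_0,K_0^2]$ has $Ka\le1/\ln K_0$. We bound $W(C,V)$ block by block.

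On $I\times I$, (9) gives at most $Sm\|g_{II}\|$. Gaussian concentration and a union bound over subsets show that, with probability tending to one, $\|g_{II}\|\le c\sqrt{\ln K_0/K_0}$ for all $|I|\le L/K_0$.

On $I^c\times I^c$, we may replace $V$ by $V-2S\mathbb 1$, because $g_{ii}=0$. This block of $g\circ C$ has norm at most $\|g\|Km$, so it contributes at most $\|g\|Km\tau/2$.

In the two mixed blocks, we may project the Gram vectors of $V$ onto the span of those indexed by $I$. The total squared length of the projected vectors is at most the sum of the $|I|$ largest eigenvalues of $V$, which is at most $L(2Sa+\tau)$. By (9), these blocks contribute at most $\|g\|\,m\sqrt{2SK(2Sa+\tau)}$.

Choosing first $K_0$ large and then $D_0$ small proves (19).

The thermodynamic statements follow. Take $\delta=\ell\theta_c/2$ and $\theta_1\in(\theta_c/2,\theta_c)$. By concentration, $\max(W-\theta_1D)$ tends in probability to $\Delta(\theta_1)>0$. By (17) and (19), the maximizer then has $D>D_0$. Using it as a trial matrix at $\theta<\theta_1$, and letting $\theta_1\uparrow\theta_c$, gives $\Delta(\theta)\ge D_0(\theta_c-\theta)$. Convexity now implies that all slopes of $\Delta$ below $\theta_c$ are at most $-D_0$. Since $\mathbb E\langle\hat W\rangle=\varphi_{L,N}-\theta\varphi_{L,N}'$, it follows that
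$$\liminf\mathbb E\langle\hat W\rangle\ge\theta_cD_0\qquad(\theta<\theta_c).$$
Apply the coherent-state measurement to the full Gibbs state, with $k=0$. Equation (13) gives $\mathbb E\,\mathrm{Av}\|Y\|_2^2/L^2=\mathcal M+o(1)$. Then (10) and Hölder's inequality give $\mathbb E\langle\hat W\rangle\le c\mathcal M^{1/4}+o(1)$, which completes (7).

For $\theta>\theta_c$, the mean entropy divided by $LN$ tends to its maximal value $s(S)$. By (11) with $k=1$, the representations with $h_1\ge\delta LN$ have total dimension at most $e^{LN[s(S-\delta)+o(1)]}$, because their retained states have at most $LN(S-\delta)$ bosons outside flavor 1. Their mean Gibbs weight must therefore vanish. The Casimir operator is at most $(h_1+N)Ln$, so $\mathcal M\to0$. This proves (ii).

Finally, we consider an antiferromagnetic bias, which is the usual way to suppress ferromagnetism in Potts glasses [9]. For the upper bound in (8) we adapt the greedy construction of Ref. [16]. Put all $n$ bosons of each site in a single flavor. Treat the sites in batches of $N$, using each flavor once per batch. Give each site the available flavor with the largest total coupling $g_{ij}$ to earlier sites of that flavor.

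After $t$ batches, these totals are independent Gaussians of variance $t/L$. The next batch therefore gains $Na_N\sqrt{t/L}$ on average, where
$$a_N=\frac1N\sum_{j=1}^N\mathbb E\max(\gamma_1,\dots,\gamma_j)\sim\sqrt{2\ln N}$$
and the $\gamma_j$ are independent standard Gaussians. Summing over $t$ gives $\mathbb E\langle\hat W\rangle\to2a_NS^2/(3\sqrt N)$. This product state is balanced, so $\langle S_{\rm tot}\cdot S_{\rm tot}\rangle=O(L)$, and the bias costs nothing per site.

For the lower bound, let $P_i$ project onto the measured vector $z_i$, and put $\bar P=L^{-1}\sum_iP_i$. The lengths $|z_i|$ are independent of each other and of the directions. By (13), at fixed $N$ the energy per site of any state is
$$(1+S)^2\,\mathrm{Av}\Big[-JN^{3/2}\,w(P)+J_0N^2\|\bar P-\mathbb 1/N\|_2^2\Big]+o(1),\qquad w(P)=\frac1{2L}\sum_{ij}g_{ij}\mathrm{Tr}P_iP_j.$$
Since $w\le\|g\|/2$ and $J_0\ge2JN^{3/2}$, with probability tending to one the bracket is positive unless $\|\bar P\|\le2/N$. Round the $P_i$ to a fine net, so that $\|\bar P\|\le3/N$. There are polynomially many types, so by concentration it suffices to bound each one.

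Within a type, let $Q_0=Q(P,P)$. With the diagonal couplings added as before, the increments of $Lw$ have variance
$$L(\|Q_0\|_2^2-\|Q\|_2^2)\le2L(\|Q_0\|_2^2-\langle Q_0,Q\rangle).$$
The right side is the increment variance of $\sum_i\mathrm{Tr}\,Z_iP_i$, where the $Z_i$ are independent copies of $Z=L^{-1/2}\sum_j\gamma_jP_j$. The law of $Z$ depends only on the type, and $\mathbb EZ^2=\bar P$. The Sudakov–Fernique inequality and the matrix Gaussian bound $\mathbb E\lambda_{\max}(Z)\le(2\|\mathbb EZ^2\|\ln N)^{1/2}$ [17] give $\mathbb E\max w\le\sqrt{6\ln N/N}+o(1)$. This proves (iii).

We have shown that the large-$N$ free energy of the bosonic Heisenberg spin glass is that of a flavor condensate carrying free magnons with energies of order $J\sqrt N$. The system magnetizes although the couplings have zero mean. At large $S$, the transition temperature exceeds the GPS glass temperature by a factor of order $\sqrt N$. The transition is first order, as it can also be in large-$N$ magnets without disorder [18]. No antiferromagnetic bias brings the free energy back to order $N$.

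The isotropic solution remains a stationary point of the replica action, and our results do not bear on its usefulness as an approximation for SU(2). Nor do they apply to fermionic representations, where the Pauli principle forbids this condensate. The term $\mathcal E(\mu)$ is the ground-state energy of a classical vector spin glass, of the kind studied in Ref. [19], and we have not evaluated it in closed form. Whether the optimal condensate breaks replica symmetry remains open.

**References**

[1] A. J. Bray and M. A. Moore, J. Phys. C **13**, L655 (1980).

[2] N. Kavokine, M. Müller, A. Georges and O. Parcollet, Phys. Rev. Lett. **133**, 016501 (2024).

[3] S. Sachdev and J. Ye, Phys. Rev. Lett. **70**, 3339 (1993).

[4] A. Georges, O. Parcollet and S. Sachdev, Phys. Rev. Lett. **85**, 840 (2000); Phys. Rev. B **63**, 134406 (2001).

[5] G. Schehr, Phys. Rev. B **71**, 184204 (2005).

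[6] M. Christos, F. M. Haehl and S. Sachdev, Phys. Rev. B **105**, 085120 (2022), arXiv:2110.00007.

[7] D. Chowdhury, A. Georges, O. Parcollet and S. Sachdev, Rev. Mod. Phys. **94**, 035004 (2022).

[8] D. Elderfield and D. Sherrington, J. Phys. C **16**, L497 (1983).

[9] D. J. Gross, I. Kanter and H. Sompolinsky, Phys. Rev. Lett. **55**, 304 (1985).

[10] J.-C. Mourrat, *Color symmetry breaking in the Potts spin glass*, arXiv:2409.10437.

[11] D. P. Arovas and A. Auerbach, Phys. Rev. B **38**, 316 (1988).

[12] G. Pisier, Bull. Amer. Math. Soc. **49**, 237 (2012). We use Krivine's bound $K_G<2$ for the real constant.

[13] E. H. Lieb and R. Seiringer, Phys. Rev. A **71**, 062329 (2005).

[14] F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002).

[15] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. **234**, 419 (2023), arXiv:2108.06312.

[16] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).

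[17] J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015), Chap. 4.

[18] O. Tchernyshyov and S. L. Sondhi, arXiv:cond-mat/0202128.

[19] D. Panchenko, Ann. Probab. **46**, 829 and 865 (2018).
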